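\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,booktabs,times,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\esc}{\operatorname{esc}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\av}[1]{\langle #1\rangle}

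\title{Critical numerosity and the inverse-square law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calvert showed that individuals who do not know their number can stay together below a critical numerosity and disperse above it. In his model, this numerosity is large only when many individuals move in one coordinated step. This paper proves that arbitrarily large critical numerosities emerge from a pairwise rule that moves one individual at a time and has no integer parameter.

In {\em pairwise activation and transport} (PAT), $n$ individuals perform random walks on $\Z$, and each jumps onto each other at rate $\lambda/r^2$, where $r>0$ is their distance. We prove that PAT has a critical numerosity $n_c$ if and only if $\lambda<\frac12$, and that $n_c\sim 3/(1-2\lambda)$ as $\lambda\uparrow\frac12$. The transition is caused by fluctuations: the mean squared diameter diverges on both sides of it.

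We also prove that {\em harmonic activation and transport} (HAT) on $\Z^3$, whose long jumps have rate of order $1/r$, has no critical numerosity. It is positive recurrent for every $n$, which settles the three-dimensional case of a problem of Calvert. For $n\geq4$, its stationary diameter exceeds $r$ with probability $\exp(-\Theta(\sqrt r))$. On $\Z^4$, where HAT obeys an inverse-square law, we prove recurrence for $n\leq5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Where can a large critical numerosity come from? The experiments surveyed by Calvert \cite{cat} suggest that some collectives change their behavior abruptly when they have tens or hundreds of members. He formalized such changes as zero--one laws and proved that a Markov chain on finite subsets of $\Z^d$, {\em chain activation and transport} (CAT), has a diverging diameter exactly when it has at least $2m+2$ elements. Here, $m$ is the number of elements that move in each step. He proved the same of HAT in $d\geq5$ dimensions, with a threshold of four \cite{hat5}.

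These two thresholds have a common cause. Clusters at distance $r$ exchange elements at a rate much smaller than $r^{-2}$, so they can diffuse apart before they interact. The critical numerosity is then twice the size of the smallest cluster that can survive alone, and this size is written into the rule. For CAT to have a critical numerosity of $700$, a chain of $349$ individuals must move together.

This paper studies collectives that exchange individuals at a rate of at least order $r^{-2}$. Their clusters keep interacting at every scale, and we must control clusters of all sizes. We find that an inverse-square rate produces arbitrarily large critical numerosities from a pairwise rule, and we determine their asymptotic value. We also find that the faster exchange of three-dimensional HAT holds together any number of individuals (Table~\ref{summary}).

\begin{table}[ht]
\centering
\caption{Critical numerosities with respect to the divergence of the diameter.}
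\begin{tabular}{llll}
\toprule
{\bf Process} & {\bf Exchange rate} & {\bf Critical numerosity} & {\bf Reference}\\
\midrule
CAT, $d\geq3$, $\beta>2$ & $r^{-\beta}$ & $2m+2$ & \cite{cat}\\
HAT, $d\geq5$ & $r^{2-d}$ & $4$ & \cite{hat5}\\
PAT, $\lambda<1/2$ & $\lambda r^{-2}$ & $\sim3/(1-2\lambda)$ as $\lambda\uparrow1/2$ & Theorem~\ref{main}\\
PAT, $\lambda\geq1/2$ & $\lambda r^{-2}$ & none & Theorem~\ref{main}\\
HAT, $d=4$ & $r^{-2}$ & at least $6$, if there is one & Theorem~\ref{hat4}\\
HAT, $d=3$ & $r^{-1}$ & none & Theorem~\ref{hat3}\\
HAT, $d=2$ & $1/\log r$ & none & \cite{hat2}\\
\bottomrule
\end{tabular}
\label{summary}
\end{table}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and for cardinality, $e_i$ for the standard unit vectors, and $\partial A$ for the set of sites outside $A\subset\Z^d$ with a neighbor in $A$. For $x\in\R^n$ with coordinate average $\bar x$, let
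\[
\diam(x)=\max_{i,j}|x_i-x_j|,\qquad V(x)=\sum_i(x_i-\bar x)^2,\qquad N(x)=|\{(i,j):i<j,\ x_i=x_j\}|.
\]
We call $x$ {\em collapsed} if $V(x)=0$. The vector $x^{ij}$ is obtained from $x$ by replacing $x_i$ with $x_j$. A function of $x$ is {\em symmetric} if it is invariant under permutations of the coordinates.

The positive constants $c$ and $C$ may change from line to line. Unless we say otherwise, they may depend on $n$ and the parameters of the model, but not on the state. We write $f\asymp g$ if $cg\leq f\leq Cg$.

\subsection{Definition of critical numerosity}
We use the definition from \cite{cat}, always with the same behavior.

\begin{definition}[Critical numerosity]
A process that conserves the number of individuals has critical numerosity $n_c$ if the probability that its diameter tends to infinity is zero from every state with fewer than $n_c$ individuals, and one from every other state.
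\end{definition}

Recurrence, transience, and stationarity always refer to states viewed up to translation.

\subsection{Pairwise activation and transport}
Fix $\lambda>0$. PAT with $n\geq2$ individuals is the continuous-time Markov chain $(X_t)_{t\geq0}$ on $\Z^n$ with generator
\[
L_nf(x)=\frac12\sum_i\big(f(x+e_i)+f(x-e_i)-2f(x)\big)+\lambda\sum_{i,j:\,x_i\neq x_j}\frac{f(x^{ij})-f(x)}{(x_i-x_j)^2}.
\]
We usually omit the subscript. Individuals may share a site. To place PAT in the exact setting of \cite{cat}, stack the individuals at each site into a column of $\Z^2$ and observe the process at its jump times. We note three properties.
\begin{enumerate}
\item[1.] {\em Number-obliviousness}. The rate of each move depends on at most two positions, and not on $n$.
\item[2.] {\em Irreducibility}. The random walk steps connect all states. Hence $\diam(X_t)\to\infty$ a.s.\ if PAT is transient, and $X_t$ is a.s.\ collapsed at arbitrarily late times if PAT is recurrent.
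\item[3.] {\em Growth in the mean}. Since $V(x^{ij})+V(x^{ji})-2V(x)=-\frac2n(x_i-x_j)^2$,
\begin{equation}\label{mean}
LV=(n-1)(1-\lambda)+\tfrac{2\lambda}nN.
\end{equation}
Thus, if $\lambda<1$, the mean squared diameter grows linearly for every $n$.
\end{enumerate}

PAT is a Moran model with a distance-dependent resampling rate; see \cite{ek} for general models of this kind. With a constant resampling rate, the population stays together for every $n$ \cite{moran}. Thresholds in $n$ are known for particles that exert forces of order $1/r$ on one another, like the Keller--Segel system \cite{fj,ft}. There, $V$ is a squared Bessel process, and the thresholds arise because the $n^2$ attractions overtake the $n$ diffusions in its drift. Feedbacks that scale differently with $n$ also commonly underlie the critical numbers that Calvert, Richa, and Randall identify by bifurcation analysis \cite{crr}. By \eqref{mean}, the drift of $V$ under PAT shows no such competition.

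\subsection{Harmonic activation and transport}
HAT was introduced by Calvert, Ganguly, and Hammond \cite{hat2}. Let $d\geq3$, let $(S_j)$ be simple random walk on $\Z^d$, with law $P_x$ when $S_0=x$, and let $\tau_A=\inf\{j\geq1:S_j\in A\}$. For a finite set $U$ with $|U|\geq2$ and for $x\in U$, define
\[
\esc_U(x)=P_x(\tau_U=\infty),\qquad \capa(U)=\sum_{x\in U}\esc_U(x),\qquad q_U(x,y)=\esc_U(x)\,P_x(S_{\tau-1}=y\mid\tau<\infty),
\]
where $\tau=\tau_{U\setminus\{x\}}$. HAT is the Markov chain $(U_k)_{k\geq0}$ that replaces $x\in U$ by $y$ with probability $q_U(x,y)/\capa(U)$. That is, $x$ is {\em activated} according to harmonic measure and is {\em transported} by a walk conditioned to hit the other elements. The case $y=x$ counts as a step.

HAT is positive recurrent when $d=2$ \cite{hat2} or $n\leq3$, and transient when $d\geq5$ and $n\geq4$ \cite{hat5}. Calvert gives a heuristic for recurrence when $d\in\{3,4\}$ and leaves its proof open, because it requires an understanding of clusters of every size \cite[Section 1]{hat5}.

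\subsection{Statement of the main results}

\begin{theorem}[Emergent critical numerosity]\label{main}
If $\lambda\geq\frac12$, then PAT is recurrent for every $n$. If $0<\lambda<\frac12$, then PAT has a critical numerosity $n_c(\lambda)$, which satisfies
\[
\frac{3(1-\lambda)}{1-2\lambda}<n_c(\lambda)\leq\frac3{1-2\lambda}+\frac{11}2
\qquad\text{and}\qquad
\lim_{\lambda\uparrow1/2}(1-2\lambda)\,n_c(\lambda)=3.
\]
\end{theorem}

Theorem~\ref{main} combines three propositions.

\begin{proposition}[Monotonicity]\label{mono}
If PAT is transient with $n$ individuals, then it is transient with $n+1$.
\end{proposition}

\begin{proposition}[Diameter growth]\label{growth}
If $\lambda<\frac12$ and $n>\frac3{1-2\lambda}+\frac92$, then PAT is transient.
\end{proposition}

\begin{proposition}[Diameter collapse]\label{collapse}
{\em (a)} PAT is recurrent if $n\geq3$ and $n(1-2\lambda)\leq3(1-\lambda)$.

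{\em (b)} For every $\delta>0$ there is $n_0$ such that PAT is recurrent whenever $n\geq n_0$, $\frac14\leq\lambda\leq\frac12$, and $n(1-2\lambda)\leq3-\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{mono}, the least $n$ for which PAT is transient, if there is one, is a critical numerosity. Proposition~\ref{collapse}(a) always applies to $n=3$. It shows that there is no such $n$ when $\lambda\geq\frac12$, and gives the lower bound otherwise. Proposition~\ref{growth} gives existence and the upper bound. Since $n_c(\lambda)\to\infty$ as $\lambda\uparrow\frac12$, Proposition~\ref{collapse}(b) implies that $(1-2\lambda)n_c(\lambda)>3-\delta$ for $\lambda$ close enough to $\frac12$.
\end{proof}

Our second main result classifies HAT in three dimensions and finds the order of its stationary tail.

\begin{theorem}[No critical numerosity for HAT in three dimensions]\label{hat3}
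For every $n\geq2$, HAT on $\Z^3$ has a unique stationary distribution $\pi_n$, and it converges to $\pi_n$ in total variation from every $n$-element set. If $n\geq4$, then
\[
ce^{-C\sqrt r}\leq\pi_n(\diam\geq r)\leq Ce^{-c\sqrt r}\qquad\text{for every }r\geq1.
\]
\end{theorem}

\begin{theorem}[Recurrence in four dimensions]\label{hat4}
If $n\leq5$, then, from any $n$-element set, HAT on $\Z^4$ a.s.\ forms a line segment infinitely often.
\end{theorem}

With \cite{hat2,hat5}, these theorems show that HAT in $d\geq2$ dimensions has critical numerosity four if and only if $d\geq5$. We do not settle the case $d=4$, $n\geq6$. Theorem~\ref{main} suggests why it is harder: under an inverse-square law, the answer can depend on the constant in the exchange rate, and it can change at an arbitrarily large $n$.

\subsection{Organization}
Section~\ref{prelims} proves Proposition~\ref{mono} and some basic estimates for HAT. Section~\ref{ideas} develops one idea for each model. Sections~\ref{sec growth} and~\ref{sec collapse} use the first to prove Propositions~\ref{growth} and~\ref{collapse}. Sections~\ref{sec three} and~\ref{sec four} use the second to prove Theorems~\ref{hat3} and~\ref{hat4}.

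\section{Preliminaries}\label{prelims}

\subsection{Consistency of PAT}
Removing a random individual commutes with the PAT dynamics. This is an instance of the consistency property of Carinci, Giardin\`a, and Redig \cite{cgr}; we include the short proof. Let $x_{-k}$ denote $x$ without its $k$th coordinate, and let $\mathsf Af(x)=\sum_kf(x_{-k})$.

\begin{lemma}\label{consistent}
If $f$ is a bounded symmetric function on $\Z^n$, then $L_{n+1}\mathsf Af=\mathsf AL_nf$.
\end{lemma}

\begin{proof}
Apply $L_{n+1}$ to $x\mapsto f(x_{-k})$. The result is $(L_nf)(x_{-k})$ plus the contribution of jumps onto individual $k$. As $f$ is symmetric, this contribution is
\[
\lambda\sum_{i:\,x_i\neq x_k}\frac{f(x_{-i})-f(x_{-k})}{(x_i-x_k)^2}.
\]
The summand is antisymmetric in $(i,k)$, so the sum over $k$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mono}]
Let $p_n(t)$ be the probability that $X_t$ is collapsed, given that $X_0$ is. Transience is equivalent to $\int_0^\infty p_n(t)\,dt<\infty$. The generators are bounded, so Lemma~\ref{consistent} gives $e^{tL_{n+1}}\mathsf Af=\mathsf Ae^{tL_n}f$. Take $f$ to be the indicator of the collapsed states and evaluate at a collapsed state. The left side is at least $(n+1)p_{n+1}(t)$ and the right side equals $(n+1)p_n(t)$.
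\end{proof}

When $n=2$, the difference of the positions is a Markov chain $(Z_t)$ on $\Z$, whose generator we denote by $G$. Iterating Lemma~\ref{consistent} gives, for bounded even $g:\Z\to\R$,
\begin{equation}\label{pairs}
L_n\sum_{i<j}g(x_i-x_j)=\sum_{i<j}(Gg)(x_i-x_j).
\end{equation}

We will use two standard criteria \cite[Theorems 2.2.1 and 2.2.2]{fmm}. Suppose that an irreducible chain on a countably infinite set has a bounded generator $L$, and that $LF\leq0$ outside a finite set. If $F\geq0$ tends to infinity, then the chain is recurrent. If $F>0$ tends to zero, then it is transient.

\subsection{Preliminary lemmas for HAT}
Whenever we discuss HAT, $d\in\{3,4\}$, $\beta=d-2$, and all configurations have at most $n$ elements. The Green function of the walk satisfies $g(x,y)\asymp(1+|x-y|)^{-\beta}$ \cite[Theorem 4.3.1]{ll}. Hence $P_x(\tau_A<\infty)\asymp\dist(x,A)^{-\beta}$ for $x\notin A$ and $|A|\leq n$. Define
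\[
\rho_U(x)=\dist(x,U\setminus\{x\})\quad\text{and}\quad\rho(U)=\max_{x\in U}\rho_U(x).
\]
With $\tau=\tau_{U\setminus\{x\}}$, it follows that
\begin{equation}\label{far}
P_x(S_\tau=z\mid\tau<\infty)\leq C\big(\rho_U(x)/|x-z|\big)^\beta\qquad\text{for }z\in U\setminus\{x\}.
\end{equation}
Call a site {\em free for $A$} if it lies in the infinite component of $\Z^d\setminus A$.

\begin{lemma}\label{free}
There is an integer $K\geq1$ such that, if $1\leq|A|<n$, then every site at distance at least $K$ from $A$ is free for $A$. If $x$ and $y\in\partial A$ are free for $A$, then
\[
\esc_{A\cup\{x\}}(x)\geq c\quad\text{and}\quad q_{A\cup\{x\}}(x,y)\geq c(1+|x-y|)^{-\beta}.
\]
\end{lemma}

\begin{proof}
For large $K$, a walk that starts at distance at least $K$ from a set of at most $n$ sites avoids it forever with probability at least $\frac12$. This proves the first claim. If $x$ is free, then a self-avoiding path in $A^c$ of length at most $n(2K+1)^d$ joins it to a site $x'$ at distance at least $K$ from $A\cup\{x\}$. Following this path gives $\esc_{A\cup\{x\}}(x)\geq c$.

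Choose $y'$ likewise for $y$, and let $g_A$ be the Green function of the walk killed on $A$. For $z\in A$, both $|x'-z|$ and $|z-y'|$ are at least $K$, and one is at least $|x'-y'|/2$. So, if $K$ is large enough,
\[
g_A(x',y')\geq g(x',y')-\sum_{z\in A}g(x',z)g(z,y')\geq\tfrac12g(x',y').
\]
The two paths give $g_A(x,y)\geq cg_A(x',y')$, and $P_x(\tau_A<\infty,S_{\tau_A-1}=y)\geq g_A(x,y)/(2d)$.
\end{proof}

An element of $U$ with the largest first coordinate is free for the rest of $U$, so $c\leq\capa(U)\leq n$. Let $(\sU_t)_{t\geq0}$ be the continuous-time process that replaces $x$ by $y$ at rate $q_U(x,y)$. Its sequence of steps is HAT, and it takes steps at a rate between $c$ and $n$.

We call $U$ {\em paired} if $\rho(U)\leq K$. The next lemma uses the device from \cite{cat,hat5} of activating undesirable elements.

\begin{lemma}[Pairing lemma]\label{pairing}
From any set, HAT becomes paired within $n$ steps with probability at least $c$. Also, with probability at least $c$, $\sU$ takes at most $n$ steps during $[0,1]$ and $\sU_1$ is paired.
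\end{lemma}

\begin{proof}
If $\rho_U(x)>K$, then $x$ is activated next with probability at least $c$, by Lemma~\ref{free}. It lands next to another element, and no element loses a companion within distance $K$. The number of elements with $\rho_U(\cdot)>K$ therefore decreases. Repeating this proves the first claim, and the bounds on the step rate give the second.
\end{proof}

Let $\Lambda$ be the class of translates of $\{e_1,\dots,ne_1\}$, and let $T_\Lambda$ be the time of the first step of $\sU$ that ends in $\Lambda$. From any $n$-element set, this happens within $n$ steps with positive probability. Indeed, fix an element $z$ with the largest first coordinate and move the others to $z+e_1,z+2e_1,\dots$, in increasing order of their first coordinates.

We measure how far the process travels by its {\em spread}
\[
\Delta_t=\sup_{s\leq t}\max_{x\in\sU_s}\dist(x,\sU_0).
\]
The spread is subadditive under time shifts. Both it and the diameter increase by at most one per step. We say that $n$ is {\em diffusive} if
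\begin{equation}\label{diffusive}
\P_U(\Delta_t>z\sqrt t)\leq Ce^{-cz}\qquad\text{for all $n$-element $U$, all $t\geq1$, and all $z\geq0$}.
\end{equation}
To prove \eqref{diffusive}, it suffices to show that $\P_U(\Delta_t\leq C\sqrt t)\geq c$ for all such $U$ and $t$. Indeed, restarting the process whenever its spread exceeds $C\sqrt t$ gives
\begin{equation}\label{restart}
\P_U\big(\Delta_t>j(C\sqrt t+1)\big)\leq(1-c)^j.
\end{equation}
As in \cite{hat2,hat5,cat}, visits to line segments provide a renewal structure.

\begin{lemma}[Renewal lemma]\label{renewal}
If $T_\Lambda<\infty$ $\P_\Lambda$--a.s.\ and $\E_\Lambda\Delta_{T_\Lambda}^2<\infty$, then $\P_\Lambda(\Delta_t\leq C\sqrt t)\geq\frac34$ for $t\geq1$. Moreover, if $n\in\{2,3\}$, then $\sup_U\E_UT_\Lambda<\infty$ and $n$ is diffusive.
\end{lemma}

\begin{proof}
The translations of the segment between consecutive visits to $\Lambda$ are i.i.d.\ and square integrable. They have mean zero, because HAT is invariant under reflection through the midpoint of the segment. With probability at least $\frac78$, at most $Ct$ of these cycles begin by time $t$. Now apply Kolmogorov's inequality to their translations, and Markov's inequality to the sum of their squared spreads.

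If $n\leq3$, then a paired set has diameter at most $2K$, and there are finitely many such sets up to translation. By Lemma~\ref{pairing}, the number of steps until $T_\Lambda$ has an exponential tail, uniformly in $U$. The first claim and \eqref{restart} complete the proof.
\end{proof}

\section{Proof ideas}\label{ideas}

\subsection{Idea \#1: Averaging over all locations and scales}
At large scales, the PAT generator resembles a scale-invariant operator on symmetric functions on $\R^n$:
\[
\cL f=\frac12\sum_i\partial_i^2f+\lambda\sum_{i<j}J_{ij}f,\qquad
J_{ij}f(x)=\begin{cases}\dfrac{f(x^{ij})+f(x^{ji})-2f(x)}{(x_i-x_j)^2}&x_i\neq x_j,\\[2mm] \partial_i\partial_jf(x)&x_i=x_j.\end{cases}
\]
The two cases fit together continuously where $f$ is $C^2$. By symmetry, the quotient is the average of $\partial_i\partial_jf$ over the square on which coordinates $i$ and $j$ range between $x_i$ and $x_j$.

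We will build Lyapunov functions from a product that measures how well the collective fits into a window with center $a\in\R$ and width $b>0$. For $\eta\in[0,\frac18]$, let
\[
p(u)=1+u^2+\eta u^4,\qquad u_i=\frac{x_i-a}b,\qquad\Pi=\prod_{i=1}^n\frac1{p(u_i)},\qquad\Phi(x,b)=\int_\R\Pi\,da.
\]
The point is that $\cL$ acts on $\Pi$ almost like a differential operator in the two variables $a$ and $b$, whatever the value of $n$. After integrating over all windows, we can evaluate this operator by parts.

To make this precise, define $\ell=\log p$ and
\[
t(u)=\frac{\ell'(u)}2=\frac{u+2\eta u^3}{p(u)},\qquad s(u)=u\,t(u),\qquad\sS=\sum_is(u_i),\qquad\sT=\sum_it(u_i).
\]
With $D=b\,\partial_b$, differentiation gives
\begin{equation}\label{window}
D\Pi=2\sS\Pi,\qquad D^2\Pi=\Big(4\sS^2-2\sum_iu_is'(u_i)\Big)\Pi,\qquad b^2\partial_a^2\Pi=\Big(4\sT^2-\sum_i\ell''(u_i)\Big)\Pi.
\end{equation}

\begin{lemma}[Key identity]\label{key}
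We have $b^2\cL\Pi=\Psi\Pi$ and $J_{ij}\Pi\geq0$, where
\[
\Psi=\sum_i\Big(2t^2-\frac{\ell''}2\Big)(u_i)+\lambda\Big[(n-1)\sS+\sT^2-\sum_it(u_i)^2-(1-2\eta)\Big(\sS^2-\sum_is(u_i)^2\Big)+\sum_{i<j}E(u_i,u_j)\Big]
\]
and
\begin{equation}\label{rem}
E(u,v)=\frac{\eta^2(u+v)^2(u^2-v^2)^2+\eta(1-4\eta)\,u^2v^2(u^2+v^2+4\eta u^2v^2)}{p(u)p(v)}.
\end{equation}
\end{lemma}

\begin{proof}
The first sum in $\Psi$ comes from the second derivatives. Also, $b^2J_{ij}\Pi=\kappa(u_i,u_j)\Pi$, where
\[
\kappa(u,v)=\frac{(p(u)-p(v))^2}{(u-v)^2p(u)p(v)}=\frac{(u+v)^2\big(1+\eta(u^2+v^2)\big)^2}{p(u)p(v)}\geq0.
\]
The last expression is valid for $u=v$ as well. It remains to check that
\[
\kappa(u,v)-s(u)-s(v)-2t(u)t(v)+2(1-2\eta)s(u)s(v)=E(u,v).
\]
Multiply the left side by $p(u)p(v)$ and write $y=u^2$ and $z=v^2$. The part that is odd in $u$ equals $2\eta^2uv(y-z)^2$, and the even part equals
\[
\eta^2(y+z)^3+\eta(1-8\eta)yz(y+z)+4\eta^2(1-4\eta)y^2z^2.
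\]
Since $(y+z)^3=(y+z)(y-z)^2+4yz(y+z)$, these sum to the numerator of \eqref{rem}.
\end{proof}

We also need the size of $\Phi$. Note that $p(2u)\leq16p(u)$, that $p(u+v)\leq Cp(u)$ for $|v|\leq1$, and that each derivative of $1/p$ is at most $C/p$ in absolute value.

\begin{lemma}\label{size}
$\Phi(x,b)$ is increasing in $b$, and
\[
\Phi(x,b)\asymp b\sum_k\prod_ip\Big(\frac{x_i-x_k}b\Big)^{-1}\leq nb\,p\Big(\frac{\diam(x)}{2b}\Big)^{-1}.
\]
If $\eta=0$ and $b\leq b'\leq\diam(x)$, then $\Phi(x,b')\geq c(b'/b)^3\Phi(x,b)$.
\end{lemma}

\begin{proof}
Each factor of $\Pi$ increases with $b$. For the lower bound in the display, integrate over $|a-x_k|\leq b$. For the upper bound, note that $|x_i-x_k|\leq2|x_i-a|$ when $x_k$ is a coordinate nearest to $a$. Use this for the factors with $i\neq k$, and integrate the $k$th factor.

For each $k$, some $i$ has $r=|x_i-x_k|\geq\diam(x)/2$, which gives the last inequality in the display. When $\eta=0$ and $b\leq b'\leq\diam(x)$, replacing $b$ by $b'$ multiplies this factor by
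\[
\frac{1+(r/b)^2}{1+(r/b')^2}\geq\frac15\Big(\frac{b'}b\Big)^2.
\]
The other factors do not decrease, and the prefactor is multiplied by $b'/b$.
\end{proof}

\subsection{Idea \#2: Decoupling clusters of arbitrary size}
The proofs of transience in \cite{cat,hat5} compare the process to one in which small clusters evolve separately. We will make this comparison for parts of any size and diameter, which allows an induction on $n$. The difficulty is that, by \eqref{far}, an isolated element interacts with distant parts much more strongly than an element with a neighbor does. The next lemma shows that this effect is bounded on average.

\begin{lemma}[Isolation lemma]\label{isolation}
If $U$ is paired, then, for all $k\geq1$ and $t\geq0$,
\[
\E_U\sum_{j<k}\rho(U_j)^\beta\leq Ck\qquad\text{and}\qquad\E_U\int_0^t\rho(\sU_s)^\beta\,ds\leq C(1+t).
\]
\end{lemma}

\begin{proof}
Write $\rho_j=\rho(U_j)$. If $x\in U_j$ is activated and its walk hits $z$, then $\rho_{j+1}\leq\rho_j+2|x-z|$. Summing \eqref{far} over $z$ gives
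\begin{equation}\label{one step}
\E[\rho_{j+1}^\beta\mid U_j]\leq C\rho_j^\beta.
\end{equation}
Let $\sigma=\min\{j\geq1:U_j\text{ is paired}\}$. By Lemma~\ref{pairing}, there is $\gamma>0$ such that $\P(\sigma\geq j)\leq Ce^{-2\gamma j}$ from every initial set.

Fix $k\geq1$, and let $\nu_0=0$ and $\nu_{i+1}=\inf\{j>\nu_i:\rho_j>\rho_{\nu_i}+4k\}$. For $j\leq k$, the number $\rho_j$ is within $2k$ of one of the at most $n^2$ numbers $|x-z|$ with $x,z\in U_0$. Hence $\nu_{n^2}>k$. Define
\[
a_i=\E_U\big[e^{\gamma\nu_i}\rho_{\nu_i}^\beta;\ \nu_i\leq k,\ \nu_i<\sigma\big].
\]
For $\nu_i\leq j<\nu_{i+1}$, we have $\rho_j\leq5k\rho_{\nu_i}$. Sum over the value $l$ of $\nu_{i+1}-\nu_i$, using the tail of $\sigma$ for the first $l-1$ steps and \eqref{one step} for the last. This gives
\[
a_{i+1}\leq a_i\sum_{l\geq1}e^{\gamma l}\cdot Ce^{-2\gamma l}\cdot C(5k)^\beta\leq Ck^\beta a_i.
\]
The tail of $\sigma$ likewise gives $\E_U[e^{\gamma k}\rho_k^\beta;\ \nu_i\leq k<\nu_{i+1}\wedge\sigma]\leq Ck^\beta a_i$. Since $a_0\leq K^\beta$, summing over $i<n^2$ shows that
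\[
\E_U[\rho_k^\beta;\ k<\sigma]\leq Ck^{\beta n^2}e^{-\gamma k}.
\]
Thus an excursion between paired sets contributes at most $C$, in conditional expectation, to the sum or the integral. At most $k$ excursions begin before step $k$, and on average at most $1+nt$ begin by time $t$.
\end{proof}

\begin{proposition}[Decoupling]\label{decouple}
Let $A$ and $B$ be paired sets with $\dist(A,B)\geq r\geq3$. We can couple $\sU$, started from $A\cup B$, with independent copies $\sA$ and $\sB$ of the process, started from $A$ and $B$, as follows. There is a stopping time $\zeta$ such that
\[
\P(\zeta\leq t)\leq Cr^{-\beta}(1+t)\qquad\text{for all }t\geq0,
\]
and $\sU_t=\sA_t\cup\sB_t$ as long as $t<\zeta$ and the distance between $\sA$ and $\sB$ has not fallen below $r$.
\end{proposition}

\begin{proof}
Suppose that the current states are $A'$, $B'$, and $U'=A'\cup B'$, with $\dist(A',B')\geq r$. A walk from $x\in A'$ hits $B'$ with probability at most $Cr^{-\beta}$. So $\esc_{U'}(x)$ and $\esc_{A'}(x)$ differ by at most $Cr^{-\beta}$. The same is true, in total variation, of the measures $P_x(\tau<\infty,S_{\tau-1}\in\cdot)$ for $\tau=\tau_{U'\setminus\{x\}}$ and $\tau=\tau_{A'\setminus\{x\}}$. Both measures have mass at least $c\rho(A')^{-\beta}$, hence
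\[
\sum_{x\in A'}\sum_y|q_{U'}(x,y)-q_{A'}(x,y)|\leq Cr^{-\beta}\rho(A')^\beta,
\]
and similarly for $B'$.

Perform each move jointly at the smaller of its two rates, and in only the appropriate process at the excess rate. Let $\zeta$ be the time of the first unmatched move, with $\zeta=\infty$ if the distance falls below $r$ first. After either event, run the processes independently. The rate of $\zeta$ at time $s$ is at most $Cr^{-\beta}(\rho(\sA_s)^\beta+\rho(\sB_s)^\beta)$, so Lemma~\ref{isolation} gives the bound.
\end{proof}

\section{Diameter growth}\label{sec growth}

We apply Idea \#1 with $\eta=0$. In this case, $E=0$, and the only term of $\Psi$ that derivatives in $a$ and $b$ do not account for has a favorable sign.

\begin{proof}[Proof of Proposition~\ref{growth}]
When $\eta=0$, we have $t^2=s-s^2$, $us'=2s-2s^2$, and $\ell''=2-6s+4s^2$. With $\sQ=\sum_is(u_i)^2$, Lemma~\ref{key} becomes
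\[
\Psi=-n+5\sS-4\sQ+\lambda\big[(n-2)\sS+\sT^2-\sS^2+2\sQ\big],
\]
while \eqref{window} becomes
\[
\sS\Pi=\tfrac12D\Pi,\qquad\sS^2\Pi=\tfrac14D^2\Pi+(\sS-\sQ)\Pi,\qquad\sT^2\Pi=\tfrac14b^2\partial_a^2\Pi+\big(\tfrac n2-\tfrac32\sS+\sQ\big)\Pi.
\]
Substitution gives
\begin{equation}\label{exact}
b^2\cL\Pi=P(D)\Pi+\tfrac\lambda4b^2\partial_a^2\Pi-4(1-\lambda)\sQ\Pi,
\end{equation}
where
\[
P(z)=-n\big(1-\tfrac\lambda2\big)+\tfrac12\big(5+\lambda(n-\tfrac92)\big)z-\tfrac\lambda4z^2.
\]
By hypothesis, $P(3)=3-(1-2\lambda)(n-\frac92)$ is negative. Write $P(3)=-2\delta$.

For $b\geq1$ and $x\in\Z^n$, we have $L\Pi\leq\cL\Pi+Cb^{-4}\Pi$. Indeed, Taylor's theorem compares the second differences with the second derivatives, and the terms $J_{ij}\Pi$ with $x_i=x_j$, which $L$ omits, are nonnegative. Integrating \eqref{exact} over $a$ and dropping its last term, we find that
\begin{equation}\label{lphi}
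b^2L\Phi\leq\big(P(D)+Cb^{-2}\big)\Phi\qquad\text{for }b\geq1.
\end{equation}

Fix a smooth $\chi:(0,\infty)\to[0,1]$ that vanishes on $(0,\frac12]$ and equals one on $[1,\infty)$. For $B\geq2$ and $\eps\in(0,1)$, define
\[
F(x)=\int_0^\infty\chi(y)\,y^{-1-\eps}\,\Phi(x,By)\,\frac{dy}y.
\]
This function is positive and translation invariant. By Lemma~\ref{size} and dominated convergence, it is bounded and tends to zero as $\diam(x)\to\infty$. We apply \eqref{lphi} and integrate by parts, now writing $D=y\,\partial_y$. There are no boundary terms, since $\Phi+|D\Phi|\leq Cb$. The result is
\[
B^2LF(x)\leq\int_0^\infty\Phi(x,By)\,\big(P(-D)+CB^{-2}\big)\big[\chi(y)y^{-3-\eps}\big]\,\frac{dy}y.
\]
For $y>1$, the operator in this integral multiplies $y^{-3-\eps}$ by $P(3+\eps)+CB^{-2}$. Fix $B$ so that this number is at most $-\delta$ for all small $\eps$. The interval $[\frac12,1]$ contributes at most $C\Phi(x,B)$, because $\Phi$ increases with $b$. The last claim of Lemma~\ref{size} now gives, for $\diam(x)\geq B$,
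\[
B^2LF(x)\leq\Phi(x,B)\Big(C-c\delta\int_1^{\diam(x)/B}y^{-1-\eps}\,dy\Big),
\]
with $c$ and $C$ independent of $\eps$. The integral tends to $1/\eps$ as $\diam(x)\to\infty$. So, for small enough $\eps$, we have $LF\leq0$ outside finitely many translation classes, and PAT is transient.
\end{proof}

\section{Diameter collapse}\label{sec collapse}

\subsection{A recurrence criterion}
For recurrence, the terms of $\cL$ that $L$ omits may have an unfavorable sign. We remove them with a corrector built from the two-individual chain.

Call $W:\R^n\to[-\infty,\infty)$ {\em logarithmic} if it is symmetric and translation invariant, equals $-\infty$ at collapsed points, is finite and $C^2$ elsewhere, and satisfies $W(rx)=W(x)+\log r$ for $r>0$. Such a function differs from $\frac12\log V$ by a bounded amount.

\begin{proposition}\label{criterion}
If there is a logarithmic $W$ such that $\cL W(x)\in[-\infty,0)$ at every $x\in\R^n$ that is not collapsed, then PAT is recurrent.
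\end{proposition}

\begin{proof}
Suppose first that the difference chain $Z$ is positive recurrent. By \eqref{pairs}, if $X_0$ is collapsed, then $\P(\diam(X_t)>r)\leq n^2\,\P_0(|Z_t|>r)$. Thus $\diam(X_t)$ is tight, and PAT is recurrent. From now on, assume that $Z$ is not positive recurrent.

For $M>0$, let $w_M(x)$ be the value at $x$ of $\cL$ applied to the function $\max\{W(\cdot),W(x)-M\}$. Away from collapsed points, $w_M$ is continuous. Indeed, near a point with $x_i=x_j$, the truncation does not affect $J_{ij}$, which is a local average of $\partial_i\partial_jW$. Moreover, $w_M$ decreases to $\cL W$ as $M\to\infty$. The increasing open sets $\{w_M<0\}$ therefore cover the compact set $\{\bar x=0,\,V=1\}$. By scaling, there are $M,\delta>0$ such that $w_M\leq-\delta/V$.

Let $W^+=\max\{W,0\}$. If $V(x)$ is large, then $W^+\leq\max\{W,W(x)-M\}$, with equality at $x$. The second derivatives of $W$ are continuous and homogeneous of degree $-2$. So they are $O(1/V)$, and they differ from the second differences by $o(1/V)$. Consequently, there is $C_0$ such that
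\begin{equation}\label{lw}
V\cdot LW^+\leq-\delta+C_0N+o(1)\qquad\text{as }V\to\infty.
\end{equation}

For $\gamma>0$, let $g(z)=\int_0^\infty e^{-\gamma t}\P_z(Z_t=0)\,dt$. This function is even, $0\leq g\leq g(0)$, and $Gg=\gamma g-\1_{\{0\}}$. Since $Z$ is not positive recurrent, $\gamma g(0)\to0$ as $\gamma\to0$. By \eqref{pairs}, we can choose $\gamma$ so that the bounded function $H=C_0\sum_{i<j}g(x_i-x_j)$ satisfies
\begin{equation}\label{lh}
LH\leq\delta/2-C_0N.
\end{equation}

Let $F=W^++H/(V+V_0)$, where $V_0\geq1$. The function $\sqrt V$ is $1$-Lipschitz. A move of length $1\leq r\leq\sqrt V/2$ has rate at most $Cr^{-2}$ and changes $1/(V+V_0)$ by at most $CrV^{-3/2}$. A longer move has rate at most $C/V$ and changes it by at most $1/V_0$. Hence
\[
L\Big(\frac H{V+V_0}\Big)\leq\frac{LH}{V+V_0}+C\sup H\,\Big(\frac1{V^{3/2}}+\frac1{V_0V}\Big),
\]
with $C$ independent of $V_0$. Together with \eqref{lw} and \eqref{lh}, this gives $V\cdot LF\leq-\delta/2+C\sup H/V_0+o(1)$. For large enough $V_0$, we have $LF\leq0$ outside finitely many translation classes. As $F\to\infty$, PAT is recurrent.
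\end{proof}

\subsection{Proof of Proposition~\ref{collapse}}
Part (a) uses the logarithm of a norm, in the manner of Lamperti \cite{lamperti}.

\begin{proof}[Proof of Proposition~\ref{collapse}(a)]
Take $W=\frac12\log V$. By scaling, assume that $\bar x=0$ and $V(x)=1$. Then $\frac12\sum_i\partial_i^2\log V=n-3$. With $\alpha=x_j^2-x_i^2$ and $\gamma=(x_i-x_j)^2/n<1$, we have
\[
V(x^{ij})V(x^{ji})=(1-\gamma)^2-\alpha^2\leq(1-\gamma)^2(1-\alpha^2)\leq e^{-2\gamma-\alpha^2}.
\]
Thus $J_{ij}\log V\leq-\frac2n-(x_i+x_j)^2$. The inequality is strict if $x_i\neq x_j$, and differentiation shows that equality holds if $x_i=x_j$. Since $\sum_{i<j}(x_i+x_j)^2=n-2$, we get
\[
\cL\log V<n-3-\lambda(2n-3)=n(1-2\lambda)-3(1-\lambda)\leq0,
\]
and Proposition~\ref{criterion} applies.
\end{proof}

This argument misses the critical numerosity by a factor of two as $\lambda\uparrow\frac12$. To recover that factor, we use Idea \#1 with a small $\eta>0$. The remainder $E$ then outweighs the analogue of the term $\sQ$ in \eqref{exact}.

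\begin{proof}[Proof of Proposition~\ref{collapse}(b)]
Let $\eta=\min\{\delta/18,1/8\}$ and $I=\int_\R p(u)^{-n}du$, and define
\[
W(x)=\int_0^\infty\Big(\1_{\{b\geq1\}}-\frac{\Phi(x,b)}{Ib}\Big)\frac{db}b.
\]
As $b\to\infty$, we have $\Phi(x,b)/b=\Phi(x/b,1)=I+O(1/b)$. By Lemma~\ref{size}, $\Phi=O(\min\{b,b^5\})$, locally uniformly away from collapsed points. Its $k$th derivatives in $x$ are $O(b^{-k}\Phi)$. So $W$ is finite and $C^2$ there, and we may differentiate twice under the integral. At collapsed points, $\Phi=Ib$ and $W=-\infty$. Since $\Phi(rx,rb)=r\Phi(x,b)$, the function $W$ is logarithmic.

Fix $x$ that is not collapsed. By Lemma~\ref{key}, and by Tonelli's theorem for the terms $J_{ij}\Pi\geq0$,
\[
\cL W(x)=-\frac1I\iint\Psi\,\Pi\,b^{-4}\,da\,db.
\]
Let $\av\cdot$ denote the average with respect to the finite measure $\Pi\,b^{-4}\,da\,db$, normalized to have mass one. By Proposition~\ref{criterion}, it suffices to show that $\av\Psi>0$.

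Integration by parts gives $\av{D\Pi/\Pi}=3$, $\av{D^2\Pi/\Pi}=9$, and $\av{b^2\partial_a^2\Pi/\Pi}=0$. The boundary terms in $b$ vanish because $\Phi$ and $D\Phi$ are $O(\min\{b,b^5\})$.

{\em For the rest of the proof, all constants depend on $\eta$ only.} Let $m(u)=\min\{|u|,1\}$ and $\sM_k=\sum_im(u_i)^k$. The functions $s$, $t^2$, $us'$, and $\ell''$ are bounded and even. Expanding them at zero gives
\[
\ell''=2-6(1-2\eta)s+O(m^4),\qquad t^2=s+O(m^4),\qquad us'=2s+O(m^4),\qquad s\asymp m^2.
\]
By \eqref{window}, it follows that
\[
\av\sS=\tfrac32,\qquad\av{\sS^2}=\tfrac{15}4+O(\av{\sM_4}),\qquad\av{\sT^2}=\tfrac n2-\tfrac94(1-2\eta)+O(\av{\sM_4}).
\]
Substituting into Lemma~\ref{key}, we obtain
\begin{equation}\label{psi}
\av\Psi\geq-n+\tfrac32(5-6\eta)+\lambda(2n-9+12\eta)+\lambda\sum_{i<j}\av{E(u_i,u_j)}-C\av{\sM_4}.
\end{equation}

The terms of degree six in the numerator of \eqref{rem} have a sum that is positive except at $u=v=0$. So this numerator is at least $c(u^6+v^6+u^4v^4)$, while the denominator is at most $C(1+u^6+v^6+u^4v^4)$. Hence $E(u,v)\geq c(m(u)^6+m(v)^6)$. Because $\frac14\leq\lambda\leq\frac12$, \eqref{psi} implies that
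\[
\av\Psi\geq3-n(1-2\lambda)-9\eta+cn\av{\sM_6}-C\av{\sM_4}.
\]
Lastly, $Cm^4\leq cnm^6+C^2m^2/(cn)$, and $\av{\sM_2}$ is at most a constant multiple of $\av\sS=\frac32$. We conclude that $\av\Psi\geq\delta/2-C/n$, which is positive when $n\geq n_0(\delta)$.
\end{proof}

\section{Collapse of HAT in three dimensions}\label{sec three}

In this section, $d=3$ and $\beta=1$. We prove by induction that every $n\geq2$ is diffusive, and obtain Theorem~\ref{hat3} along the way. Lemma~\ref{renewal} covers $n\leq3$. So we fix $n\geq4$ and assume that $2,\dots,n-2$ are diffusive. Let $T_R=\inf\{t\geq0:\diam(\sU_t)\leq R\}$. We will show that, over a time of order $R$, a set with diameter of order $R$ spreads by only $\sqrt R$ and has a fixed chance to halve its diameter.

\subsection{Estimates at one scale}

\begin{lemma}[Slow spreading]\label{slow}
There is $\theta>0$ such that, for all large $R$, all $n$-element $U$, and all integers $j\geq1$,
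\[
\E_U\exp\big(\theta\Delta_{T_R\wedge jR}/\sqrt R\big)\leq2^j.
\]
\end{lemma}

\begin{proof}
We claim that $\P_U(\Delta_{T_R\wedge\eps R}\leq C\sqrt R)\geq c$ for some $\eps>0$. By Lemma~\ref{pairing}, we may assume that $U$ is paired. We may also assume that $\diam(U)>R$. Then $U$ is a union of nonempty sets $A$ and $B$ with $\dist(A,B)\geq R/n$. For large $R$, each of them has at least two elements and is paired.

Apply Proposition~\ref{decouple} with $r=R/(2n)$. For small $\eps$ and large $R$, we have $\P(\zeta\leq\eps R)\leq\frac14$. By the induction hypothesis, with probability at least $\frac34$, both $\sA$ and $\sB$ spread by at most $C\sqrt R$ during $[0,\eps R]$. Their distance then stays above $r$. This proves the claim.

The argument for \eqref{restart}, applied to the process stopped at $T_R$, shows that $\Delta_{T_R\wedge\eps R}/\sqrt R$ has an exponential tail, uniformly in $U$ and $R$. Choose $\theta$ so that its exponential moment of order $\theta$ is at most $2^{1/\lceil1/\eps\rceil}$. Subadditivity and the Markov property give the lemma.
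\end{proof}

\begin{lemma}[Gathering]\label{gather}
If $R$ is large and $\diam(U)\leq4R$, then $\P_U(T_R\leq CR)\geq c$.
\end{lemma}

\begin{proof}
Since the step rate is at least $c$, it suffices to reach a diameter of at most $R$ within $R$ steps, with probability at least $c$.

Let $\Gamma\geq5$ be a large constant. For some $r\in\{R\Gamma^{-j}:1\leq j\leq n^2\}$, no distance between elements of $U$ lies in $(r,\Gamma r]$. Being within distance $r$ is then an equivalence relation on $U$. We call the closed $r$-neighborhoods of its classes {\em zones}. Each zone has diameter at most $3r\leq R$, distinct zones are at least $(\Gamma-2)r$ apart, and their union has diameter at most $6R$. All elements stay in the zones during the first $r$ steps.

Let $M$ be the largest number of elements in one zone, and let $k=\lfloor\eps r\rfloor$ for a small $\eps\leq1/(2n)$. We show that, if $M<n$, then within $n+k$ steps $M$ exceeds its current value with probability at least $c$. Repeating this at most $n$ times takes fewer than $r$ steps and puts all elements in one zone.

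First, we make the set paired without decreasing $M$. Activate elements as in the proof of Lemma~\ref{pairing}. An activated element that shares its zone stays there with probability at least $\frac12$, by \eqref{far}, if $\Gamma$ is large. An element that is alone in its zone cannot decrease $M$ by moving. This stage takes at most $n$ steps and succeeds with probability at least $c$.

Second, if $M<n$ still holds, fix a zone $Y$ with $M$ elements. Let $\nu$ be the number of further steps until an element changes zones. By \eqref{far} and Lemma~\ref{isolation}, $\P(\nu\leq k)\leq Ck/r\leq\frac12$ for small $\eps$. Before step $\nu$, let $z$ be an element with the largest first coordinate in $Y$, and let $x$ be such an element in another occupied zone. The sites $z+Ke_1$ and $x+Ke_1$ are at distance at least $K$ from the current set. So $x$ and $z+e_1$ are free for the set that remains when $x$ is removed. By Lemma~\ref{free}, the next step moves $x$ to $z+e_1$ with probability at least $c/R$. Hence the probability that $\nu\leq k$ and step $\nu$ adds an element to $Y$ is at least
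\[
\sum_{j<k}\P(\nu>j)\,\frac cR\geq\frac{ck}{2R}\geq c.\qedhere
\]
\end{proof}

\begin{proposition}\label{round}
Let $R$ be large, let $R<\diam(U)\leq2R$, and let $T$ be the first time that the diameter leaves $(R,4R]$. Then
\[
\E_UT\leq CR,\qquad\E_U\Delta_T^2\leq CR,\qquad\P_U(\diam(\sU_T)>4R)\leq Ce^{-c\sqrt R}.
\]
\end{proposition}

\begin{proof}
Iterating Lemma~\ref{gather} gives $\P_U(T>jR)\leq Ce^{-cj}$. Since $T\leq T_R$, Lemma~\ref{slow} implies that
\[
\P_U(\Delta_T>z\sqrt R)\leq Ce^{-cj}+2^je^{-\theta z}.
\]
With $j=\lceil\theta z\rceil$, this is at most $Ce^{-cz}$. The three bounds follow, because $\diam(\sU_T)>4R$ requires $\Delta_T>R$.
\end{proof}

\subsection{Return to a line segment}

\begin{proposition}\label{return}
For every $n$-element $U$ and every $r\geq1$,
\[
\E_UT_\Lambda\leq C\diam(U),\qquad\E_U\Delta_{T_\Lambda}^2\leq C\diam(U),\qquad\P_\Lambda\Big(\sup_{t\leq T_\Lambda}\diam(\sU_t)\geq r\Big)\leq Ce^{-c\sqrt r}.
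\]
Moreover, $n$ is diffusive.
\end{proposition}

\begin{proof}
Let $R_*$ be a large power of two, and divide the time before $T_{R_*}$ into {\em rounds}. The scale of a round is the power of two $R$ for which its initial diameter lies in $(R,2R]$, and the round ends when the diameter leaves $(R,4R]$. Let $R_j$ be the scale of round $j\geq0$, with $R_j=0$ if there is no such round. A downward exit gives $R_{j+1}\leq R_j/2$, and an upward exit gives $R_{j+1}=4R_j$. By Proposition~\ref{round}, if $R_*$ is large, then $\E_UR_j\leq(3/4)^j\diam(U)$. Summing over rounds, with Minkowski's inequality for the spread, gives
\begin{equation}\label{descent}
\E_UT_{R_*}\leq C\diam(U)\qquad\text{and}\qquad\E_U\Delta_{T_{R_*}}^2\leq C\diam(U).
\end{equation}
Now suppose that $\diam(U)\leq R_*+n$ and that $r$ is large. To reach diameter $r$ before $T_{R_*}$, some round must have scale at least $r/5$. The first such round follows an upward exit at a scale of at least $r/20$. The expected number of rounds is at most $C$, so this has probability at most $Ce^{-c\sqrt r}$.

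After $T_{R_*}$, we make repeated {\em attempts}. An attempt consists of taking $n$ steps and then waiting until the diameter is at most $R_*$. Up to translation, finitely many sets have diameter at most $R_*$, so each attempt visits $\Lambda$ with conditional probability at least $c$. By the previous paragraph, each also has a conditionally bounded mean duration and mean squared spread, and reaches diameter $r$ with conditional probability at most $Ce^{-c\sqrt r}$. The $j$th attempt is needed with probability at most $(1-c)^{j-1}$. Summing over attempts and using \eqref{descent} proves the three bounds.

For the last claim, let $t$ be large and consider three stages. By Lemma~\ref{slow} with $R=t$, the spread until $T_R\wedge t$ is at most $C\sqrt t$ with probability at least $\frac34$. If $T_R<t$, then the second bound above gives the same estimate from $T_R$ until the next visit to $\Lambda$. Lemma~\ref{renewal} gives it for the following $t$ units of time. Hence $\P_U(\Delta_t\leq C\sqrt t)\geq\frac14$. This also holds for bounded $t\geq1$, because the step rate is at most $n$. By \eqref{restart}, $n$ is diffusive.
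\end{proof}

This completes the induction, so the preceding results hold for every $n\geq4$.

\subsection{Proof of Theorem~\ref{hat3}}
For the lower bound on the tail, we drive two elements away from the rest. Say that $U$ has {\em gap $r$} if it is paired and $U=A\cup B$, where $A$ consists of two neighbors and $(x-y)\cdot e_1\geq r$ for all $x\in A$ and $y\in B$.

\begin{lemma}\label{gap}
Let $n\geq4$. There is $\eps>0$ such that, if $r$ is large and $U$ has gap $r$, then $\sU_{\eps r}$ has gap $r+\sqrt{\eps r}$ with probability at least $c$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{decouple} with distance $r/2$, and let $t$ be large. Since $n-2$ is diffusive, Lemma~\ref{pairing} applied at time $t-1$ shows that, with probability at least $c_1$, the process $\sB$ spreads by at most $C_1\sqrt t$ during $[0,t]$ and $\sB_t$ is paired.

The set $\sA_s$ always consists of two neighbors. Its renewal cycles, as in Lemma~\ref{renewal}, have exponential tails and centered translations, and the translation $e_1$ has positive probability. By the central limit theorem for renewal--reward processes, the least first coordinate of $\sA$ increases by at least $(C_1+1)\sqrt t$ over $[0,t]$ with probability at least some $2c_2>0$. Since $2$ is diffusive, with probability at least $c_2$ this happens and $\sA$ spreads by at most $C_2\sqrt t$.

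None of these constants depends on $t$. Take $t=\eps r$, with $\eps$ so small that $\P(\zeta\leq t)\leq c_1c_2/2$ for large $r$. On the two independent events above, the distance between $\sA$ and $\sB$ stays above $r/2$ when $r$ is large. The lemma follows with $c=c_1c_2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hat3}]
By Lemma~\ref{renewal}, Proposition~\ref{return}, and the upper bound on the step rate, HAT reaches $\Lambda$ from every set in a number of steps with finite mean. The state $\Lambda$ is aperiodic, because an activated endpoint can be returned to its own site. Standard Markov chain theory gives the existence and uniqueness of $\pi_n$, and convergence to it.

Let $n\geq4$ and $r>n$. The probability $\pi_n(\diam\geq r)$ is at most the expected number of steps spent at diameter at least $r$ during an excursion from $\Lambda$. When the diameter first reaches $r$, it is at most $r+1$. So Proposition~\ref{return} bounds this expectation by $Cre^{-c\sqrt r}$, which proves the upper bound.

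For the lower bound, fix a large $r_0$. From a segment, HAT can reach a set with gap $r_0$ by repeatedly moving the last two elements over one another. This set therefore has positive stationary probability. Let $r_{j+1}=r_j+\sqrt{\eps r_j}$. Then $\sqrt{r_{j+1}}-\sqrt{r_j}\geq\sqrt\eps/3$, so $r_J\geq r$ for some $J\leq C\sqrt r$. By Lemma~\ref{gap}, the stationary version of $\sU$ has diameter at least $r$ at the deterministic time $\sum_{j<J}\eps r_j$, with probability at least $c^{J+1}$. The stationary law of $\sU$ is proportional to $\pi_n/\capa$, and so is within a constant factor of $\pi_n$.
\end{proof}

\section{Recurrence of HAT in four dimensions}\label{sec four}

Now $d=4$ and $\beta=2$. When $n\leq5$, a paired set of large diameter has only two parts, and Lemma~\ref{renewal} controls both.

\begin{proof}[Proof of Theorem~\ref{hat4}]
By Lemma~\ref{renewal}, we may assume that $n\in\{4,5\}$. It suffices to show that, from every set, the diameter eventually falls below a fixed constant with probability at least $c$. Then $\P_U(T_\Lambda<\infty)\geq c$ for every $U$, and L\'evy's zero--one law implies that $\Lambda$ is a.s.\ visited infinitely often.

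By Lemma~\ref{pairing}, we may start from a paired set $U$, and we may assume that its diameter is large. Join the elements that are within distance $K$ of each other. Every component has at least two elements, so there are exactly two components, $A$ and $B$, with $|A|=2$ and $|B|\leq3$. Their distance $r$ is large.

Apply Proposition~\ref{decouple} with distance $r/2$, and let $t=\eps r^2$. Call a time $s\leq t$ {\em good} if $s<\zeta$, if $\sA$ and $\sB$ have each spread by at most $r/4$ by time $s$, and if $\diam(\sB_s)\leq K'$. For large $r$, the first condition fails with probability at most $C\eps$. The second fails with probability at most $Ce^{-c/\sqrt\eps}$, because $2$ and $3$ are diffusive. Since $\diam(\sB_s)\leq2\rho(\sB_s)$, Lemma~\ref{isolation} shows that the third fails for an expected duration of at most $Ct/(K')^2$. We can therefore fix $\eps$ and $K'$ so that the expected measure of the good times is at least $t/2$, for all large $r$.

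No set of four sites disconnects $\Z^4$. So, by Lemma~\ref{free}, at a good time $s$, the process $\sU$ moves an element of $\sA_s$ to $\partial\sB_s$ at rate at least $cr^{-2}$. Such a move is unmatched in the coupling, so it ends the good times and can happen from a good state only once. The probability that it happens is thus at least $cr^{-2}t/2\geq c$. With probability at least $c$, the next step activates the other element of $\sA_s$. The diameter is then at most $K'+2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{cat} J.~Calvert, \emph{Critical numerosity in collective behavior}, arXiv:2302.01919 (2023).
\bibitem{hat5} J.~Calvert, \emph{Existence of a phase transition in harmonic activation and transport}, Electron. J. Probab. \textbf{28} (2023), arXiv:2110.13893.
\bibitem{hat2} J.~Calvert, S.~Ganguly, and A.~Hammond, \emph{Collapse and diffusion in harmonic activation and transport}, Forum Math. Sigma \textbf{11} (2023), arXiv:2110.13895.
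\bibitem{crr} J.~Calvert, A.~W. Richa, and D.~Randall, \emph{How many more is different?}, arXiv:2510.06011 (2025).
\bibitem{cgr} G.~Carinci, C.~Giardin\`a, and F.~Redig, \emph{Consistent particle systems and duality}, Electron. J. Probab. \textbf{26} (2021), arXiv:1907.10583.
\bibitem{ek} A.~M. Etheridge and T.~G. Kurtz, \emph{Genealogical constructions of population models}, Ann. Probab. \textbf{47} (2019), arXiv:1402.6724.
\bibitem{fmm} G.~Fayolle, V.~A. Malyshev, and M.~V. Menshikov, \emph{Topics in the constructive theory of countable Markov chains}, Cambridge University Press, 1995.
\bibitem{fj} N.~Fournier and B.~Jourdain, \emph{Stochastic particle approximation of the Keller--Segel equation and two-dimensional generalization of Bessel processes}, Ann. Appl. Probab. \textbf{27} (2017).
\bibitem{ft} N.~Fournier and Y.~Tardy, \emph{Collisions of the supercritical Keller--Segel particle system}, J. Eur. Math. Soc.
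\bibitem{lamperti} J.~Lamperti, \emph{Criteria for the recurrence or transience of stochastic process. I}, J. Math. Anal. Appl. \textbf{1} (1960).
\bibitem{ll} G.~F. Lawler and V.~Limic, \emph{Random walk: a modern introduction}, Cambridge University Press, 2010.
\bibitem{moran} P.~A.~P. Moran, \emph{Wandering distributions and the electrophoretic profile}, Theoret. Population Biol. \textbf{8} (1975).
\end{thebibliography}

\end{document}
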